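\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notations}

\newcommand{\D}{\mathbf D}
\newcommand{\A}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\newcommand{\cHom}{\mathcal H\mathit{om}}
\newcommand{\cEnd}{\mathcal E\mathit{nd}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\thick}{thick}

\begin{document}

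\title[Brauer Severi schemes of orders]{Semiorthogonal decompositions for Brauer Severi schemes of ramified orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernardara's decomposition of the derived category of a Brauer Severi scheme is extended across singular fibres. The result holds in every degree and characteristic, for a class of orders which contains Artin's degenerations and the Clifford algebras of conic bundles. We also treat terminal orders of degree three on surfaces and, up to Morita equivalence and a residual component, all smooth orders.
\end{abstract}
\maketitle

\section{Introduction}

This paper describes the category of perfect complexes on a family $f:X\to S$ of Brauer Severi varieties which is allowed to degenerate. Degenerate fibres are unavoidable when the Brauer class of the generic fibre ramifies. The Azumaya algebra is then replaced by an order $\A$, and $X$ parametrizes left ideals of $\A$, as in \cite{Ar,VdB}. We start from the unramified case.

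\begin{theorem}[Bernardara \cite{Be}]\label{bern}
Let $X\to S$ be the Brauer Severi scheme of an Azumaya algebra $\A$ of degree $r+1$. Then $\D(X)$ has a semiorthogonal decomposition whose components are equivalent to $\D(S,\A^{\otimes k})$, for $k=0,\dots,r$.
\end{theorem}

This has been extended to stacks \cite{BS,AE}, to generalized Brauer Severi schemes \cite{DR}, and to families of twisted flag varieties \cite{AS}. In all these results $f$ is smooth. For singular $f$, the closest results are Kuznetsov's theorem on conic bundles \cite{Ku}, where $r=1$, and the decompositions of noncommutative Hilbert schemes of free algebras \cite{LSV} and of symmetric quivers \cite{PT}, in characteristic zero. These do not reach the basic degeneration in higher degree, Artin's model of a maximal order over a discrete valuation ring. Its quiver is an oriented cycle, whose vertices are permuted by the Galois group.

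We call an order \emph{mild} if the quivers of its fibres satisfy a numerical condition (Definition \ref{mild}). Orders \emph{of cyclic type} are mild. They include Azumaya algebras, hereditary orders on Dedekind schemes with perfect residue fields, and maximal orders with smooth ramification curve on smooth complex surfaces. The scheme $X$ carries a tautological bundle $V$ of rank $r+1$. Let $\D(X)_{\le k}$ be the thick $S$-linear subcategory generated by the bundles $\ext{j_1}V\otimes\dots\otimes\ext{j_m}V$ with $j_1+\dots+j_m\le k$.

\begin{mainthm}
Let $\A$ be a mild order of degree $r+1$ on a noetherian scheme $S$. Then $f:X\to S$ is flat, and $\D(X)$ has an $S$-linear semiorthogonal decomposition
$$\sigma=(\D(S,X)_0,\dots,\D(S,X)_r)$$
whose first $k+1$ terms generate $\D(X)_{\le k}$. Moreover:
\begin{enumerate}
\item $\D(S,X)_0\simeq\D(S)$ and $\D(S,X)_1\simeq\D(S,\A)$.
\item Locally in the fppf topology of $S$, $\D(S,X)_k$ is the category of perfect complexes over a locally free algebra, generically Morita equivalent to $\A^{\otimes k}$.
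\item If $\A$ is of cyclic type, then $\D(S,X)_k\simeq\D(S,\lambda^k\A)$ for all $k$, where $\lambda^k\A=f_*\cEnd(\ext kV)$.
\end{enumerate}
\end{mainthm}

Neither $S$ nor $X$ is assumed regular. For an Azumaya algebra this is Theorem \ref{bern}, and for the even Clifford algebra of a flat, generically smooth conic bundle it is Kuznetsov's decomposition.

Some hypothesis is needed. For multiplicity free orders which are smooth in the sense of Le Bruyn, mildness is necessary as well as sufficient, and is equivalent to flatness of $f$ (Proposition \ref{sharp}). For general orders flatness does not suffice (Example \ref{counter}).

We prove two further results, in characteristic zero, for orders which need not be mild. Theorem \ref{cubic} gives
$$\D(X)=(\D(S),\D(S,\A),\D(S,\A^{op}))$$
for terminal orders of degree three on surfaces. Thus every Brauer Severi surface over the function field of a complex surface has a flat projective model with this decomposition. Theorem \ref{stable} applies to an arbitrary order, after replacing $\A$ by $M_m(\A)$ with $m\gg0$. For every smooth order it extends each component of Theorem \ref{bern} to the derived category of a sheaf of algebras of finite global dimension, with a residual component supported over the ramification locus. We do not settle whether such an extension always exists with $m=1$, and we do not obtain a full decomposition at the nodes of terminal orders of degree at least four.

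Section \ref{orders} introduces orders and their quivers. Section \ref{quivers} contains the computations on framed quiver moduli, and section \ref{sod} the gluing lemmas. The main Theorem is proved in section \ref{proof}, which ends with an example. Section \ref{beyond} deals with orders which are not mild.

\begin{notation}
Schemes are noetherian and $n=r+1\ge2$. We write $\D(X)$ for the category of perfect complexes on $X$, and $\D(S,\Lambda)$ for perfect complexes of right modules over a coherent $\cO_S$-algebra $\Lambda$. The thick subcategory generated by $P$ is $\thick(P)$. A subscript $R$ denotes base change to $\Spec R$. The field $\K$ is algebraically closed of characteristic zero.
\end{notation}

\section{Orders and their Brauer Severi schemes}\label{orders}

\begin{definition}
An \emph{order of degree $n$} on $S$ is a coherent $\cO_S$-algebra $\A$ with the following properties. It is Azumaya of degree $n$ on a schematically dense open subset $j:U\to S$. The map $\A\to j_*j^*\A$ is injective. For local sections $a_l$, the reduced characteristic polynomial of $\sum t_la_l$ has coefficients in $\cO_S[t_1,t_2,\dots]$.
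\end{definition}

The last condition is automatic if $S$ is normal or if $U=S$. It provides reduced characteristic polynomials after any base change.

Let $\mathrm{Gr}(\A,n)$ be the Grassmannian of locally free quotients of rank $n$ of $\A$. Over $U$, the quotients by left ideals form the usual Brauer Severi scheme. Its schematic closure $f:X\to S$ is the \emph{Brauer Severi scheme of $\A$}. This construction commutes with flat base change. The universal quotient $V$ on $X$ is a left $\A$-module, generated by the image $v$ of $1$. Over $U$ it is \'etale locally $\cO(1)^{\oplus n}$.

Let $s\in S$ be a closed point, and let $M_i$ be the simple modules of the geometric fibre of $\A$ at $s$. The \emph{local quiver} $Q$ at $s$ has $\dim\Ext^1(M_i,M_j)$ arrows $i\to j$, where $\Ext$ is taken over this fibre. Put $w_i=\dim M_i$. Let $d_i$ be the multiplicity of the root $1$ in the reduced characteristic polynomial of a primitive idempotent belonging to $M_i$. Then $n=w\cdot d=\sum w_id_i$.

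For a dimension vector $e$, let $N(e)$ be the complex variety of nilpotent representations of $Q$ on the spaces $\mathbb C^{e_i}$, and put
$$\nu(e)=\dim N(e)-\sum e_i^2 .$$

\begin{definition}\label{mild}
The pair $(Q,d)$ is \emph{mild} if $\nu(e)<0$ for all $0\ne e\le d$. It is \emph{multiplicity free} if all $d_i=1$, and \emph{of cyclic type} if in addition $Q$ is a point or an oriented cycle. An order has one of these properties if $(Q,d)$ has it at every closed point.
\end{definition}

\begin{example}\label{exmild}
(a) Suppose that all $d_i=1$. Then $\dim N(e)$ is the largest number of arrows in a subquiver without oriented cycles on the support of $e$. So $(Q,d)$ is mild exactly when every cycle of the underlying graph is oriented. In particular cyclic type implies mild.

(b) Let $t$ be a non zero divisor. The block matrices over $\cO_S$ whose entries below the diagonal blocks are divisible by $t$ form an order of cyclic type. The hereditary and maximal orders named in the introduction are \'etale locally of this form; see \cite{Ar,CI}.

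(c) Let $\A$ be the even Clifford algebra of a flat, generically smooth conic bundle, with $2$ invertible. Under a reduced conic, $(Q,d)$ is of cyclic type. Under a double line, $Q$ has one vertex and two loops, $d=2$, and $\nu(1)=\nu(2)=-1$. So $\A$ is mild.
\end{example}

\section{Cohomology of framed quiver moduli}\label{quivers}

In this section $Q$ is a finite quiver, $d$ and $w$ are dimension vectors, and we work over $\Z$. We write $\delta_i$ for the unit vectors and
$$\chi(c,e)=\sum_ic_ie_i-\sum_{a:i\to j}c_ie_j .$$
The group $G=\prod GL_{d_i}$ acts on the space $\Rep(d)$ of representations and on
$$Y=\Rep(d)\times\bigoplus\Hom(\Z^{w_i},\Z^{d_i}).$$
It acts freely on the open set where the framing vectors generate the representation. The quotient $H=H(d,w)$ is projective over $\Spec B$, where $B=\Z[\Rep(d)]^G$ is finitely generated \cite{Ki,Se}. We use the same letter for a representation of $G$ and for the associated bundle on $H$. The standard representations give bundles $V_i$.

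We recall the charts of \cite{ER}. A \emph{path} is a basis vector of some $\Z^{w_i}$ followed by a sequence of composable arrows, possibly empty. A path $p$ ending at $i$ gives a section $v_p$ of $V_i$. A \emph{forest} $\tau$ is a finite set of paths closed under deleting the last arrow; its dimension vector counts end vertices. A path is \emph{available} if it has length zero or extends an element of $\tau$ by one arrow. It is \emph{critical} if it is available and not in $\tau$. A forest of dimension $c$ has $w_i-\chi(c,\delta_i)$ critical paths ending at $i$.

For $\tau$ of dimension $d$, let $U_\tau\subset H$ be the open set where the $v_b$, $b\in\tau$, form bases of the $V_i$. It is an affine space, whose coordinates are the coefficients in the expansions $v_p=\sum x_{p,b}v_b$ for $p$ critical. These charts cover $H$, which is therefore smooth over $\Z$.

\begin{lemma}\label{fibres}
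Let $H^{nil}\subset H_{\mathbb C}$ be the locus of nilpotent representations. Then $\dim H^{nil}\le w\cdot d+\nu(d)$, and every fibre of $H\to\Spec B$ has dimension at most $\dim H^{nil}$.
\end{lemma}
\begin{proof}
The first claim holds because the action is free. A nilpotent point has a forest basis adapted to its radical filtration. So over any field the nilpotent locus is the union of the coordinate subspaces of the $U_\tau$ where $x_{p,b}=0$ whenever $b$ is shorter than $p$. Its dimension is thus independent of the field. Scaling the arrows contracts $\Spec B$ to the section $\Spec\Z$, over which the fibres are the nilpotent loci. We conclude by semicontinuity.
\end{proof}

Call $e$ \emph{relevant} if $0\ne e\le d$ and $H(d-e,w)\ne\emptyset$. In particular $d$ is relevant. Put
$$\eta(e)=w\cdot e-\chi(d-e,e).$$
Choose splittings $\Z^{d_i}=F_i\oplus F'_i$ with $F_i'$ of rank $e_i$. Let $\gamma_e$ be the cocharacter of $G$ of weight $0$ on $F$ and weight $1$ on $F'$. The next lemma is a case of Teleman's quantization theorem \cite{Te,HL}. We include the argument because we need it over $\Z$.

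\begin{lemma}\label{vanish}
Let $W$ be a representation of $G$, free of finite rank, whose $\gamma_e$-weights are greater than $-\eta(e)$ for every relevant $e$. Then the restriction $H^*(G,W\otimes\Z[Y])\to H^*(H,W)$ is an isomorphism. The same holds over a field.
\end{lemma}
\begin{proof}
The locus where the framing does not generate is stratified by the subschemes $Y_e$, for $e$ relevant, on which it generates a subrepresentation of dimension $d-e$. We have $Y_e=G\times^PY^+$, where $P$ is the stabilizer of $F$, and $Y^+$ is the locus where the framing generates exactly $F$. Thus $Y_e$ is smooth. Along $Y^+$ its normal bundle $\mathcal N$ is the cokernel of an inclusion of bundles
$$\bigoplus_i\Hom(F_i,F'_i)\longrightarrow\bigoplus_i\Hom(\Z^{w_i},F'_i)\oplus\bigoplus_{a:i\to j}\Hom(F_i,F'_j).$$
So $\mathcal N$ has rank $\eta(e)$ and is generated in $\gamma_e$-weight $1$.

The local cohomology sheaf of $W$ along $Y_e$ has an exhaustive filtration with quotients $W\otimes\mathrm{Sym}^m\mathcal N\otimes\det\mathcal N$, which are generated in positive weights. Now $Y^+$ is a vector bundle of weight $-1$ over its $\gamma_e$-fixed locus, and the functions on the unipotent radical of $P$ have weights $\ge0$. Push these quotients forward to the fixed locus and take cohomology of the unipotent radical. The resulting sheaves have positive weights. Since $\gamma_e$ is central in the Levi subgroup, their equivariant cohomology vanishes. Hence the strata can be removed one at a time without changing the equivariant cohomology of $W$.
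\end{proof}

Let $\mu$ be a finite multiset of pairs $(i,j)$ with $1\le j\le d_i$. Put
$$V^\mu=\bigotimes_{(i,j)\in\mu}\ext jV_i,\qquad \mu(e)=\sum_{(i,j)\in\mu}\min(j,e_i),\qquad|\mu|=\mu(d).$$
The $\gamma_e$-weights of $V^\mu$ lie between $0$ and $\mu(e)$.

We use two facts from invariant theory. First,
\begin{equation}\label{good}
H^{>0}(G,\Hom(V^\mu,V^{\mu'})\otimes\Z[Y])=0,
\end{equation}
and the invariants commute with base change. Indeed, over every field the exterior powers, their duals and the coordinate ring of $Y$ have good filtrations, and so do their tensor products; see \cite{Do} and \cite[II.4]{Ja}. Second, $B$ is generated by the coefficients of the characteristic polynomials of oriented cycles. This is \cite{Do} over algebraically closed fields, and follows over $\Z$ degree by degree. Apply it to $Q$ with an extra arrow $j\to i$, and take the part linear in that arrow. We find that the equivariant maps $\Rep(d)\to\Hom(V_i,V_j)$ are spanned over $B$ by products of arrows.

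The following proof adapts to derived categories the relation between forests and Chern monomials found by Franzen and Mozgovoy \cite{Fr,FM}.

\begin{lemma}\label{generate}
The bundles $V^\mu$ such that $\mu(e)\le\eta(e)+\nu(e)$ for all relevant $e$ generate $\D_{qc}(H)$.
\end{lemma}
\begin{proof}
The support of $E\in\D_{qc}(H)$ is the set of points $x$ with $E\otimes^L\kappa(x)\ne0$. It is nonempty if $E\ne0$ \cite{Ne1}. Fix $E\neq0$.

\emph{Step 1: a complex $K$ with $\RHom(K,E)\ne0$.}
Start with the support $Z$ of $E$ and the empty forest $\tau$. As long as possible, examine an available path $p$ which has not been examined before. Suppose that $p$ ends at $i$, and that the elements of $\tau$ ending at $i$ are $q_1,\dots,q_m$.
\begin{itemize}
\item If $v_{q_1},\dots,v_{q_m},v_p$ are independent at every point of $Z$, \emph{accept} $p$ and add it to $\tau$.
\item Otherwise \emph{reject} $p$, and replace $Z$ by its subset where these vectors are dependent.
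\end{itemize}
The process stops, and $Z$ remains nonempty. At a point of the final $Z$, the accepted vectors form a basis of a subrepresentation containing the framing. So the final $\tau$ has dimension $d$, and $Z\subset U_\tau$.

For each rejection with $j=d_i-m>0$, record the pair $(i,j)$, and let $K_p$ be the $j$-th exterior power of the complex $\cO^{m+1}\to V_i$ given by the vectors above \cite{ABW}. Its terms are sums of the $\ext aV_i$ with $a\le j$. Where the vectors are independent, the cokernel has rank $j-1$ and $K_p$ is exact. At any other point the cokernel has dimension at least $j$, and its $j$-th exterior power is the zeroth cohomology of the fibre of $K_p$. So the support of $K_p$ is the dependency locus.

Put $K=\bigotimes K_p$. The support of $K^\vee\otimes E$ is the final $Z$. Hence this complex is the direct image of its restriction to $U_\tau$, since the cone of the comparison map has empty support. As $U_\tau$ is affine, $\RHom(K,E)\ne0$.

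Let $\mu$ be the multiset of recorded pairs. The terms of $K$ are sums of bundles $V^{\mu'}$ with $\mu'(e)\le\mu(e)$ for all $e$. It remains to bound $\mu(e)$.

\emph{Step 2: the bound.}
Let $e$ be relevant and put $w'_i=w_i-\chi(d-e,\delta_i)$. These numbers count critical paths of a forest, so they are nonnegative, and $w'\cdot e=\eta(e)$. Take the last $e_i$ accepted paths at each vertex $i$, and list them all in order of acceptance as $b_1,\dots,b_N$. Let $i_s$ be the end of $b_s$, and put $e^s=\sum_{t<s}\delta_{i_t}$. Let $\rho_s$ be the number of paths ending at $i_s$ rejected before $b_s$. Then $\mu(e)=\sum\rho_s$, and $\rho_t\le\rho_s$ if $t<s$ and $i_t=i_s$.

When $b_s$ is examined, the current forest has dimension at most $d-e+e^s$, with equality at $i_s$. The path $b_s$ and the $\rho_s$ rejected paths are critical for it. Therefore
\begin{equation}\label{rows}
\rho_s+1\le w'_{i_s}-\chi(e^s,\delta_{i_s}).
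\end{equation}

We build a forest $b'_1,\dots,b'_N$ for the framing $w'$, reserving some critical paths on the way. At step $s$, the right side of (\ref{rows}) is the number of critical paths ending at $i_s$. Reserve new ones until exactly $\rho_s$ of them are reserved, and choose $b'_s$ among the others.

In the resulting chart of $H(e,w')$, let $x_{p,b'_s}$ be arbitrary if $p$ was reserved at or before step $s$, and set all other coordinates to zero. This defines an affine space of dimension $\sum\rho_s$. On it every arrow sends $v_{b'_t}$ into the span of the $v_{b'_s}$ with $s>t$, so its points are nilpotent. Lemma \ref{fibres} gives $\mu(e)\le w'\cdot e+\nu(e)$.
\end{proof}

\begin{lemma}\label{euler}
Suppose that $Q$ has a simple complex representation of dimension $d$. Then $\chi(d-e,e)\le\nu(e)$ for all $e\le d$ different from $0$ and $d$.
\end{lemma}
\begin{proof}
Let $g\le e$ be the dimension of a simple representation. We claim that
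\begin{equation}\label{simple}
1-\chi(g,g)\le-\chi(d,g).
\end{equation}
If $g=\delta_i$ and there is no loop at $i$, this says that $d_i\le\sum_{j\to i}d_j$. That holds because the arrows into $i$ are jointly surjective in a simple representation of dimension $d$.

Otherwise there are infinitely many simple representations $M$ of dimension $g$. Choose any $E$ of dimension $d-g$, and then $M$ with $\Hom(E,M)=0$. If $\Ext^1(E,M)$ were zero, a general representation of dimension $d$ would have a subrepresentation of dimension $d-g$ \cite[Theorem 3.3]{Sc}. But it is simple. So $\chi(d-g,g)\le-1$, which is (\ref{simple}).

The simple representations of dimension $g$ depend on $1-\chi(g,g)$ parameters. Adding (\ref{simple}) over the summands, the variety of semisimple representations of dimension $e$ has dimension at most $-\chi(d,e)$. Since $N(e)$ is a fibre of the quotient map, $\nu(e)\ge-\chi(e,e)+\chi(d,e)$.
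\end{proof}

Let $T_k$ be the sum of the $V^\mu$ with $|\mu|=k$ and $\mu(e)<\eta(e)$ for all relevant $e$. Taking $e=d$ shows that $T_k=0$ for $k\ge w\cdot d$. Put $T_{\le k}=T_0\oplus\dots\oplus T_k$ and $T=\bigoplus T_k$.

\begin{prop}\label{universal}
Suppose that $(Q,d)$ is mild, that there is a simple complex representation of dimension $d$, and that all $w_i\ge1$. Put $r+1=w\cdot d$ and $V=\bigoplus V_i^{\oplus w_i}$.
\begin{enumerate}
\item For $k\le r$, the bundle $\ext kV$ is a sum of summands of $T_k$.
\item For all $\mu$ we have $\Ext^{>0}(T_k,V^\mu)=0$, and $\Hom(T_k,V^\mu)=0$ if $|\mu|<k$. The bundle $T$ is tilting.
\item The algebra $\End(\bigoplus V_i)$ is a quotient of the path algebra $BQ$.
\item Finite modules over $\End(T_{\le k})$ have finite projective dimension.
\item $H$ is flat over $B$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The bundle $\ext kV$ is a sum of $V^\mu$ having at most $w_i$ factors at the vertex $i$. For relevant $e\ne d$, Lemma \ref{euler} and mildness give $\mu(e)\le w\cdot e<\eta(e)$. Also $\mu(d)=k<\eta(d)$.

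(2), (3) By Lemma \ref{vanish} and (\ref{good}), $\RHom(T_k,V^\mu)$ is the module of equivariant maps $Y\to\Hom(T_k,V^\mu)$. The scalars in $G$ force such a map to have degree $|\mu|-k$ in the framing vectors. This gives the vanishing statements. It also gives (3) and $\End(T_0)=B$. By Lemma \ref{generate} and mildness, $T$ generates.

(4) Since $H$ is regular and projective over $B$, the tilting equivalence shows that all finite $\End(T)$-modules are perfect. By (2), $\End(T_{\le k})$ is a quotient of $\End(T)$. Its projective modules $\Hom(T_{\le k},T_l)=\Hom(T,T_l)$, for $l\le k$, remain projective over $\End(T)$. So a projective resolution over the quotient is also one over $\End(T)$, and a high syzygy is projective over both.

(5) The case $k=0$ of (4) shows that $B$ is regular. Over $\mathbb C$ the general representation is simple, so the general fibre is $\mathbb P^r$, with $V_i=\cO(1)^{\oplus d_i}$. By Lemma \ref{fibres}, no fibre has larger dimension. An equidimensional morphism between regular schemes is flat.
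\end{proof}

\section{Semiorthogonal decompositions}\label{sod}

As in \cite{Be}, a subcategory is \emph{admissible} if its inclusion has a right adjoint. A semiorthogonal decomposition $(\D_0,\dots,\D_r)$ is a generating sequence of admissible subcategories with $\Hom(\D_k,\D_l)=0$ for $k>l$. A subcategory is \emph{$S$-linear} if it is stable under tensoring with $f^*\D(S)$.

Let $f:X\to S$ be proper and let $P$ be a vector bundle on $X$. Write $\langle P\rangle$ for the thick $S$-linear subcategory generated by $P$. Fix an fppf cover of $S$ by affine schemes $\Spec R$. We need two standard descent statements; compare \cite{BS,AE}.

\begin{lemma}\label{glue}
Suppose that each inclusion $\thick(P_R)\subset\D(X_R)$ has both adjoints. Then so does $\langle P\rangle\subset\D(X)$. Moreover $E\in\langle P\rangle$ if and only if $E_R\in\thick(P_R)$ for all $R$.
\end{lemma}
\begin{proof}
Let $\mathcal L\subset\D_{qc}(X)$ be the localizing subcategory generated by $\langle P\rangle$. Each $E\in\D(X)$ lies in a triangle $E'\to E\to E''$ with $E'\in\mathcal L$ and $E''\in\mathcal L^\perp$. The latter condition means $Rf_*\cHom(P,E'')=0$.

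By flat base change, this triangle pulls back to the corresponding triangle for $P_R$, which consists of perfect complexes by hypothesis. Hence $E'$ is perfect. A compact object of $\mathcal L$ lies in $\langle P\rangle$ \cite[Lemma 2.2]{Ne2}. This gives the right adjoint. It also gives the criterion, since the vanishing of $E''$ is local. For the left adjoint, apply the same argument to $P^\vee$ and dualize.
\end{proof}

\begin{lemma}\label{morita}
Suppose that $Rf_*\cEnd(P)$ is a sheaf $\Lambda$. Then $-\otimes^L_\Lambda P$ is an equivalence from $\D(S,\Lambda)$ onto the category of those $E$ with $E_R\in\thick(P_R)$ for all $R$.
\end{lemma}
\begin{proof}
On quasicoherent complexes the right adjoint is $Rf_*\cHom(P,-)$. Both functors commute with flat base change and exchange $\Lambda$ and $P$. Perfectness, and invertibility of the unit and counit, can be checked on the cover.
\end{proof}

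\section{The main Theorem}\label{proof}

\begin{theorem}\label{main}
Let $\A$ be a mild order of degree $r+1$ on a noetherian scheme $S$. Then $f:X\to S$ is flat, and $\D(X)$ has an $S$-linear semiorthogonal decomposition
$$\sigma=(\D(S,X)_0,\dots,\D(S,X)_r)$$
whose first $k+1$ terms generate $\D(X)_{\le k}$. Moreover:
\begin{enumerate}
\item $\D(S,X)_0\simeq\D(S)$ and $\D(S,X)_1\simeq\D(S,\A)$.
\item Locally in the fppf topology of $S$, $\D(S,X)_k$ is the category of perfect complexes over a locally free algebra, Morita equivalent to $\A^{\otimes k}$ over $U$.
\item If $\A$ is of cyclic type, then $\D(S,X)_k\simeq\D(S,\lambda^k\A)$ for all $k$, where $\lambda^k\A=f_*\cEnd(\ext kV)$.
\end{enumerate}
\end{theorem}

We first show that $X$ is locally a base change of a framed quiver moduli space. The bundles $T_k$ need not descend to $X$, but we then see that the subcategories they generate do.

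\subsection{Construction of the local model}

\begin{prop}\label{local}
Let $s$ be a closed point, with mild local data $(Q,d,w)$. These data satisfy the hypotheses of Proposition \ref{universal}. There are a flat finitely presented morphism $\Spec R\to S$ whose image contains $s$, and a homomorphism $B\to R$, such that
$$X_R\cong H\times_{\Spec B}\Spec R,\qquad V\cong\bigoplus V_i^{\oplus w_i},\qquad \A_R\cong\End(V).$$
\end{prop}
\begin{proof}
After a finite flat local extension of $\cO_{S,s}$, the closed fibre of $\A$ modulo its radical $J$ is a product of matrix algebras of sizes $w_i$. Over the henselization their matrix units lift to matrix units $\varepsilon^i_{lm}$. Put $\varepsilon_i=\varepsilon^i_{11}$, $\varepsilon=\sum\varepsilon_i$ and $A'=\varepsilon\A\varepsilon$. Lift bases of the spaces $\varepsilon_j(J/J^2)\varepsilon_i$. By Nakayama's lemma, the lifts define a surjection from the path algebra onto $A'$.

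Spreading out, we obtain $\Spec R$ and a surjection $RQ\to A'$. We may assume that $\varepsilon_i$ has reduced rank $d_i$ on the inverse image $U_R$ of $U$. Since $\varepsilon_i\ne0$, we have $d_i\ge1$.

Let $X^\circ\subset X_R$ be the part over $U_R$. There $\varepsilon V$ is a family of representations of dimension $d$, generated by the vectors $\varepsilon^i_{1l}v$. This defines $g:X^\circ\to H$. At geometric points these representations are simple, because $A'$ is Azumaya over $U_R$. Absolute simplicity is an open condition on $\Rep(d)$, so simple representations exist over $\mathbb C$ as well. Thus Proposition \ref{universal} applies.

The morphism $g$ induces $B\to\Gamma(X^\circ,\cO)=\Gamma(U_R,\cO)$. The characteristic polynomial of an oriented cycle on $\varepsilon_iV$ is, up to a power of the variable, its reduced characteristic polynomial in $\A_R$. So the generators of $B$ map into $R$. Let $H_R$ be the resulting base change of $H$, which is flat over $R$.

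By flatness and the vanishing of higher $\Ext$, the algebra $\Gamma=\End_{H_R}(\bigoplus V_i)$ is locally free and commutes with base change. Its rank is $(\sum d_i)^2$, as one sees on the general fibre of $H$. It is a quotient of $RQ$. Over $U_R$, pulling back by $g$ gives a map $\Gamma\to A'$ compatible with the surjections from $RQ$. This is a surjection of bundles of the same rank, hence an isomorphism. Both $\Gamma$ and $A'$ inject into their restrictions to $U_R$. So they are the same quotient of $RQ$, and $\A_R=\End(\bigoplus V_i^{\oplus w_i})$.

The framing now exhibits $\bigoplus V_i^{\oplus w_i}$ as a cyclic $\A_R$-module, and gives a morphism $H_R\to\mathrm{Gr}(\A_R,n)$. It is proper. It is a monomorphism, since the module and its generator determine the framed representation. So it is a closed immersion. Over $U_R$ it is inverse to $g$, and by flatness this part of $H_R$ is schematically dense. Hence $H_R=X_R$.
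\end{proof}

\subsection{$\sigma$ is a semiorthogonal decomposition}

Finitely many of the schemes $\Spec R$ of Proposition \ref{local} cover $S$. In particular $f$ is flat.

We first work over one of them. By flatness, the vanishing statements of Proposition \ref{universal}(2) hold on $X_R$, and the modules $\Hom(T_k,V^\mu)$ are locally free and commute with base change. The bundle $T_R$ generates, because $X_R\to H$ is affine. So the sequence
\begin{equation}\label{localsod}
(\thick(T_{0,R}),\dots,\thick(T_{r,R}))
\end{equation}
is semiorthogonal and generates $\D(X_R)$. In particular the inclusion of $\thick(T_{\le k,R})$ has a left adjoint. By Proposition \ref{universal}(4), $\Hom(T_{\le k},T)$ is perfect over $\End(T_{\le k})$, and this persists after base change. Hence the inclusion also has a right adjoint, namely
$$E\mapsto\RHom(T_{\le k,R},E)\otimes^L_{\End(T_{\le k,R})}T_{\le k,R}.$$

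On $X$, let $P_k$ be the sum of the bundles $\ext{j_1}V\otimes\dots\otimes\ext{j_m}V$, where $m\ge0$ and the $j_l$ are positive with sum at most $k$. Then $\D(X)_{\le k}=\langle P_k\rangle$. On $X_R$, the bundle $P_k$ is a sum of the $V^\mu$ with $|\mu|\le k$, and all of them occur. They are right orthogonal to $T_{l,R}$ for $l>k$. It follows from (\ref{localsod}) that
$$\thick(P_{k,R})=\thick(T_{\le k,R}).$$
By Lemma \ref{glue}, the inclusion of each $\D(X)_{\le k}$ has both adjoints, and $\D(X)_{\le r}=\D(X)$. With $\D(X)_{\le-1}=0$, we define
$$\D(S,X)_k=\D(X)_{\le k}\cap{}^\perp\D(X)_{\le k-1}.$$
This subcategory is $S$-linear. It is admissible in $\D(X)_{\le k}$, hence in $\D(X)$, and together with $\D(X)_{\le k-1}$ it generates $\D(X)_{\le k}$. So $\sigma$ is a semiorthogonal decomposition.

Both conditions in the definition can be checked on the cover. Thus $E$ lies in $\D(S,X)_k$ if and only if $E_R\in\thick(T_{k,R})$ for all $R$. This proves (2), with the algebra $\End(T_{k,R})$: over $U_R$ both $T_k$ and $V^{\otimes k}$ are \'etale locally nonzero sums of copies of $\cO(k)$, which gives the Morita equivalence.

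We have $T_0=\cO$ and $T_1=\bigoplus V_i$. So (1) follows from Proposition \ref{local} and Lemma \ref{morita}, applied to $\cO_X$ and $V$.

For (3) it suffices, by the same lemma and Proposition \ref{universal}(1), to show that every $V^\mu$ in $T_k$ occurs in $\ext kV$. This is clear if $Q$ has one vertex. Otherwise the $V_i$ are line bundles, $\delta_i$ is relevant, and $\eta(\delta_i)=w_i+1$. So $V^\mu=\bigotimes V_i^{\otimes k_i}$ with $k_i\le w_i$ and $\sum k_i=k$, which is a summand of $\ext k(\bigoplus V_i^{\oplus w_i})$. Theorem \ref{main} is proved. \qed

\subsection{An example}

Let $R$ be a discrete valuation ring with uniformizer $t$. Let $\A$ be the hereditary order stabilizing a chain of lattices $L_1\supsetneq\dots\supsetneq L_m\supsetneq tL_1$ of rank $n$, with $m\ge2$. The quiver is a cycle with arrows $x_1,\dots,x_m$, and $B=\Z[t]$ with $t=x_1\cdots x_m$.

The morphisms between two line summands of $\ext kV$ on $H$ form a weight space of $\Z[x_1,\dots,x_m]$. A Laurent monomial is regular if and only if, for each $j$, it stays regular when we set $x_j=t$ and the other variables equal to $1$. These $m$ specializations are the lattices $L_j$. Hence
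$$\lambda^k\A=\bigcap_{j=1}^m\End_R(\ext kL_j).$$
This describes \'etale locally all the components for Artin's models. Note also that $\lambda^r\A\cong\A^{op}$, since $\ext rV\cong V^\vee\otimes\det V$.

\section{Orders which are not mild}\label{beyond}

From now on $S$ is a variety over $\K$. An order on $S$ is \emph{smooth} if its scheme of trace preserving representations of dimension $n$ is smooth \cite{LB}.

\subsection{The role of the hypothesis}

The flat locus of $f$ for smooth orders was studied in \cite{BSV}. We add the categorical condition.

\begin{prop}\label{sharp}
For a smooth multiplicity free order, the following are equivalent: $\A$ is mild; $f$ is flat; $\D(X)_{\le r}=\D(X)$.
\end{prop}
\begin{proof}
By Theorem \ref{main}, the first condition implies the others. Suppose that $\A$ is not mild at $s$. By Le Bruyn's application of Luna's slice theorem \cite{LB}, \cite[Theorem 1]{BSV}, the reduced fibre over $s$ is the nilpotent locus of $H(d,w)$, with $V=\bigoplus V_i^{\oplus w_i}$. The quiver used there differs from ours only by loops, which act by zero on this locus.

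The quiver $Q$ is strongly connected, as it has a simple representation of dimension $d$. By Example \ref{exmild}(a), it contains a cycle which is not oriented. Number the vertices of this cycle so that its arrows increase. Number the other vertices after them, so that each receives an arrow from an earlier one. There are then at least as many increasing arrows as vertices.

The locus $Z$ in the fibre where all other arrows vanish is a tower of projective bundles. At step $i$, it parametrizes the line bundle quotients $V_i$ of $\cO^{w_i}\oplus\bigoplus_{a:j\to i,\,j<i}V_j$. Let $\rho_i$ be the relative dimension of this step. Then $\dim Z=\sum\rho_i\ge n$, so $f$ is not flat.

The direct image of $V_i^{a-\rho_i}$ along step $i$ is zero for $0\le a<\rho_i$. For $a\geq\rho_i$ it is a sum of monomials of degree at most $a-\rho_i$ in the earlier $V_j$. Put $\mathcal L=\bigotimes V_i^{-\rho_i}$. Going down the tower, we see that $\mathcal L$ times any monomial of degree less than $\dim Z$ is acyclic. So $R\Gamma(Z,E\otimes\mathcal L)=0$ for all $E\in\D(X)_{\le r}$. This fails for a high power of $\det V$.
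\end{proof}

\begin{example}\label{counter}
Let $\A\subset M_3(\K[t])$ consist of the matrices whose entries off the diagonal are divisible by $t$. Here $f$ is flat, as $X$ is integral and $S$ is a line. We show that the inclusion of $\D(X)_{\le1}$ has no left adjoint, so that the conclusion of Theorem \ref{main} fails.

We have $V=L_1\oplus L_2\oplus L_3$, where $L_i$ is generated by $x_i$ and the $tx_j$ with $j\ne i$. The scheme $X$ is a Mustafin variety, hence normal \cite{CHSW}, and it is toric. Let $\Sigma\subset\mathbb R^3$ be the standard triangle. The polyhedron of $L_i$ is $\Delta_i=\{(a,c):a\in\Sigma,\ c\ge1-a_i\}$. For nef line bundles $L^-,L^+$ with polyhedra $\Delta^-,\Delta^+$, the part of weight $u$ of $\Ext^p(L^-,L^+)$ is $\tilde H^{p-1}(\Delta^-\setminus(\Delta^+-u))$ \cite[Theorem III.6]{ABKW}. Each such difference retracts vertically onto its part in the bottom face of $\Delta^-$.

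For $L^-=L_i$ and $L^+=\cO$ or $L_j$, we remove from $\Sigma$ a half plane or at most a vertex. This gives $\RHom(V,\cO)=0$ and $\RHom(V,V)=\A$. For $L^-=L_1^2$ we remove from $2\Sigma$ at most one boundary point or, when $L^+=L_j$, the part of a corner triangle where $a_1-a_j$ is at most a given integer. What remains is contractible, with one exception for each $j\ne1$: the removed set contains the two inner vertices of the first corner triangle but not its outer vertex. In that case two contractible pieces remain. Hence $\RHom(L_1^2,\cO)=0$, and $\RHom(L_1^2,V)$ is a module of length $2$ placed in degree $1$.

A left adjoint would send $L_1^2$ into $\thick(V)$, so this module would be perfect over $\A$. Localize at $t=0$. Each indecomposable projective $\A$-module is a lattice of colength $2$ in the standard lattice. Take a bounded, generically exact complex of such modules. Generically it is $C\otimes\K(t)^3$, for an exact complex $C$ of based vector spaces. The colengths cancel, so the alternating sum of the lengths of its cohomology is $\pm3$ times the valuation of $\det C$. This cannot be $\pm2$.
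\end{example}

\subsection{Degree three over a surface}

Let $\zeta$ be a primitive cube root of unity. The quantum plane $A=\K\langle x,y\rangle/(yx-\zeta xy)$ is an order of degree $3$ over $\K[a,b]$, where $a=x^3$ and $b=y^3$.

A terminal order of degree $3$ on a smooth surface is of cyclic type outside a finite set, at whose points it is \'etale locally a quantum plane. Every central simple algebra of degree $3$ over the function field of a surface contains such an order on some smooth projective model \cite{CI}. These orders underlie Maeda's standard projective plane bundles \cite{Ma}.

\begin{theorem}\label{cubic}
Let $\A$ be a terminal order of degree $3$ on a smooth surface. Then $f$ is flat, and the bundles $\cO_X$, $V$, $\ext2V$ induce a semiorthogonal decomposition
$$\D(X)=(\D(S),\D(S,\A),\D(S,\A^{op})).$$
\end{theorem}
\begin{proof}
It suffices to treat the quantum plane $A$. Indeed $A$ has finite global dimension, so the required adjoints exist, and the gluing of section \ref{proof} applies with $T_k=\ext kV$. Away from the origin $A$ is of cyclic type, and Theorem \ref{main} holds there. Let $X_0$ be the fibre over the origin and $J=(x,y)$.

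\emph{The geometry of $X$} (compare \cite{Ma}). Let $X_x$ be the chart where $v,xv,x^2v$ is a basis, and write $yv=c_0v+c_1xv+c_2x^2v$. The functions $a,c_0,c_1,c_2$ determine the module and $\dim X=4$, so $X_x=\mathbb A^4$. Since $b\equiv c_0^3$ modulo $a$, the fibre $X_0$ is given there by $a=c_0^3=0$. The chart $X_y$ is symmetric, and the two charts meet inside $X_0$.

The only possible point of $X_0$ outside them is $A/J^2$. The relations $y\cdot x^2=\zeta^2x\cdot xy$ and $y\cdot xy=\zeta x\cdot y^2$ give $\Hom_A(J^2,A/J^2)=\Hom(J^2/J^3,J/J^2)$, of dimension $6$. The equations $\mathrm{tr}\,x=\mathrm{tr}\,y=0$ impose two independent conditions on this tangent space. So $X$ is smooth along $X_0$, and hence everywhere by scaling $x$ and $y$. As $\dim X_0=2$, the map $f$ is flat, and $X_0$ is irreducible and Gorenstein.

Each component of the divisor $a=0$ contains $X_0$, hence meets $X_x$. So this divisor is integral, and the same holds for $b=0$. Thus the inverse image of every integral curve is integral, and $\mathrm{Pic}\,X$ injects into the Picard group of the generic fibre. Therefore $\omega_X\cong\det V^\vee$.

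\emph{Cohomology of $X_0$.} Grade by the degree in $y$. The $c_i$ have degree $1$, while the coordinates of $X_0\cap X_y$ have degree $\le0$. A function on $X_0$ is determined by its restriction to either chart. So $H^0(X_0,\cO)=\K$.

Next, $\Hom_{X_0}(V^{\otimes j},\cO)=0$ for $j\ge1$. Indeed this is a finite module over the local algebra $A_0^{\otimes j}$, where $A_0=A/(a,b)$. A nonzero element of its socle factors through $(V/JV)^{\otimes j}$, so it sends the generator $v^{\otimes j}$ to a nonzero constant. But on $X_x$ this generator is killed by $c_0$, which is not zero on $X_0$.

Finally, $A_0\to\End(V|_{X_0})$ is injective. The socle of $A_0$ is spanned by $x^2y^2$, and $x^2y^2v=c_0^2x^2v\ne0$.

\emph{Semiorthogonality.} On $X_0$, the bundles $V^\vee$ and $\ext2V^\vee$ have no $H^0$. By Serre duality, the bundles $\cO$, $\cEnd V$ and $\cHom(\ext2V,V)$ have no $H^2$: these groups are dual to the spaces of maps to $\cO$ from $\ext3V$, $V\otimes\ext2V$ and $V\otimes V$. Consider the complexes
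$$Rf_*V^\vee,\qquad Rf_*\ext2V^\vee,\qquad Rf_*\cHom(\ext2V,V),$$
and the cones of $\cO\to Rf_*\cO$ and $A\to Rf_*\cEnd V$. Each is exact away from the origin. Its derived fibre at the origin lies in two consecutive degrees, so locally it is given by a square matrix. A determinant cannot vanish at the origin alone. Hence all five complexes are zero. Also $\cEnd(\ext2V)=\cEnd(V)^{op}$.

\emph{Generation.} Let $E\ne0$ be right orthogonal to the three bundles. Its support lies in $X_0$. We use Step 1 of Lemma \ref{generate}. If $v,xv$ are dependent at some point of the support, let $K$ be the second exterior power of $(v,xv):\cO^2\to V$. Then $K^\vee\otimes E$ is supported in $X_y$. If not, but $v,xv,yv$ are dependent at some point of the support, let $K$ be the complex $(v,xv,yv):\cO^3\to V$. Then $K^\vee\otimes E$ is supported in $X_x$. In the remaining case let $K=\cO$, and use the affine chart where $v,xv,yv$ is a basis. In each case $\RHom(K,E)\ne0$, a contradiction.
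\end{proof}

\subsection{Arbitrary orders, up to Morita equivalence}

Let $\A$ be any order of degree $n$ on $S$, and let $X_m$ be the Brauer Severi scheme of $M_m(\A)$. In the affine $S$-scheme of algebra maps $\A\to M_n$, let $Z$ be the closure of the part over $U$. Choose nonzero representations $W_0,\dots,W_{n-1}$ of $GL_n$ such that the scalars act on $W_k$ with weight $k$. Put
$$W_{k+n}=W_k\otimes\det,\qquad\Lambda_k=(\End W_k\otimes\cO_Z)^{GL_n}.$$
The $\Lambda_k$ are coherent $\cO_S$-algebras, Morita equivalent to $\A^{\otimes k}$ over $U$.

\begin{theorem}\label{stable}
For all sufficiently large $m$ there are fully faithful functors $\D(S,\Lambda_k)\to\D(X_m)$, for $0\le k<mn$, with semiorthogonal images. Over $U$ they give the decomposition of Theorem \ref{bern}.

If the $\Lambda_k$ have locally finite global dimension, there is a semiorthogonal decomposition
$$\D(X_m)=\langle\mathbf R,\D(S,\Lambda_0),\dots,\D(S,\Lambda_{mn-1})\rangle,$$
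where the $\D(S,\Lambda_k)$ are admissible and the objects of their right orthogonal $\mathbf R$ vanish over $U$. The $W_k$ can be chosen with this property if $\A$ is a smooth order. They can also be so chosen if $n\le3$, $S$ is smooth and $\A$ has locally finite global dimension.
\end{theorem}
\begin{proof}
The scheme $X_m$ is the quotient by $GL_n$ of the open subset of $Z\times(\K^n)^m$ where the $m$ vectors generate. Indeed this quotient is integral, is proper over $S$, maps monomorphically to the Grassmannian, and agrees with $X_m$ over $U$. So the $W_k$ define bundles on $X_m$. We claim that, for $m\gg0$ and $0\le l\le k<mn$, the complex $Rf_*\cHom(W_k,W_l)$ is $\Lambda_k$ if $l=k$ and zero otherwise.

We may assume that $S$ is affine. Choose $g\ge1$ generators of $\A$ over $\K$. They embed $Z$ in $M_n^g$, and $X_m$ in the scheme $H=H(n,m)$ of the quiver with $g$ loops. Here $\eta(e)\ge me$ and $\omega_H=\det^{-m}$. The module $\cO_Z$ has a finite equivariant projective resolution on $M_n^g$. So it lies in $\thick(W'\otimes\cO)$, for a representation $W'$ of central weight zero which does not depend on $m$.

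Write $E=\Hom(W_k,W_l)\otimes W'=\det^q\otimes W''$, where $-m<q\le0$ and $W''$ belongs to a finite list independent of $m$. Let $C$ bound the absolute values of the $\gamma_e$-weights in this list, and take $m>2C$.

If $q\ge-m/2$, the weights of $E$ exceed $-me$, and Lemma \ref{vanish} applies. So the cohomology of $\Hom(W_k,W_l)$ on $X_m$ is the module of equivariant maps on all of $Z\times(\K^n)^m$. The action of the scalars gives the claim.

If $q<-m/2$, the lemma applies to $E^\vee\otimes\omega_H=\det^{-m-q}\otimes W''^\vee$. Its central weight $k-l-mn$ is negative, so it is acyclic. By Grothendieck duality for $H\to\Spec B$, the bundle $E$ is acyclic too. Hence so is $\Hom(W_k,W_l)$ on $X_m$, and the claim is proved.

Lemma \ref{morita} now gives the functors. Over $U$ the bundle $W_k$ is locally a sum of copies of $\cO(k)$, so we recover Theorem \ref{bern}, and $\mathbf R$ vanishes there. If $\Lambda_k$ has locally finite global dimension, then $Rf_*\cHom(W_k,-)$ takes values in $\D(S,\Lambda_k)$ and is a right adjoint. This gives the decomposition.

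For $n\le3$ take $W_k=\ext k\K^n$. By the description of invariants in section \ref{quivers}, the algebras obtained are $\cO_S$, $\A$ and, for $n=3$, $\A^{op}$.

Finally let $\A$ be smooth, so that $Z$ is smooth. Use the same $g$ on a finite affine cover. By \cite[Theorem 1.5.1]{SV}, any finite set of irreducible representations of $GL_n$ occurs in a representation $W$ such that $(\End W\otimes\K[M_n^g])^{GL_n}$ has finite global dimension. This algebra is a product over the central weights of $W$. We let $W_k$ be the part of weight $k$, for $0\le k<n$.

It remains to pass from $M_n^g$ to $Z$; compare \cite[Theorem 1.3.1]{SV}. An equivariant splitting of the normal sequence gives a map from the normal bundle of $Z$ to $M_n^g$. By Luna's fundamental lemma, it is strongly \'etale near the zero section. The algebra of covariants of the normal bundle is nonnegatively graded, with $\Lambda_k$ in degree zero, and so the simple $\Lambda_k$-modules have graded projective resolutions of bounded length over it. Their parts of degree zero are projective resolutions over $\Lambda_k$.
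\end{proof}

\end{document}
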